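# A SHORT PROOF OF THE SEVEN-VERTEX BOUND FOR OBSTRUCTIONS TO SHELLABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Wachs that a 2-dimensional obstruction to shellability has at most 7 vertices. A shelling is grown one vertex at a time, along spanning trees supplied by a parity count. The same trees yield a theorem of Hachimori and Kashiwabara on extending shellings.

---

A theorem of Wachs [W, Theorem 3] bounds by 7 the number of vertices of a 2-dimensional *obstruction*, that is, a simplicial complex which is not shellable although all its proper induced subcomplexes are. (Complexes are finite, and shellability is meant in the nonpure sense of [BW].) Her work was prompted by the shellability of interval orders, due to Billera and Myers [BM]. Hachimori and Kashiwabara [HK1] obtained a second proof of the bound while classifying the 2-dimensional obstructions. Both proofs delete a vertex and examine how its link meets what remains. Both need a division into cases, a Mayer–Vietoris argument, and a further argument to verify the resulting shelling.

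In this note we add vertices instead, in such a way that every vertex already added lies in a triangle already shelled. One parity count then shows that the shelled part contains a spanning tree of the link of the next vertex, and with this tree the shelling continues at once. The proof consists of Lemmas 1 and 2 and Theorem 3.

We write $K(U)$ for the subcomplex of $K$ induced by $U$, and $abc$ for $\{a,b,c\}$. A *triangle* is a 2-face. A list of distinct triangles is a *shelling* if each one after the first meets the union of its predecessors in a pure 1-dimensional complex. In other words, each one after the first satisfies one of the following:

- **(S1)** at least two of its edges lie in earlier triangles;
- **(S2)** one of its edges lies in an earlier triangle, and the opposite vertex lies in none.

We use the following standard criterion (see [HK1, Propositions 2.5–2.7]).

> $(*)$ A complex of dimension at most 2 is shellable if and only if its triangles, if any, have a shelling and its edges, if any, form a connected graph.

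Indeed, a shellable complex can be shelled in order of weakly decreasing dimension [BW, Lemma 2.6]. In such an order a 1-dimensional facet need only touch an earlier facet, and an isolated vertex is subject to no condition.

A *gallery* is a sequence of triangles in which consecutive terms share an edge. The *boundary* $\partial Z$ of a set $Z$ of triangles is the set of edges lying in an odd number of members of $Z$. The first lemma is well known, and we prove it for completeness.

**Lemma 1.** *Let $T_1,\dots,T_m$ be a shelling of a set $\mathcal T$ of triangles.*

(a) *Any $F,G\in\mathcal T$ are joined by a gallery in $\mathcal T$ whose terms all contain $F\cap G$.*

(b) *If $C$ is a set of edges of members of $\mathcal T$, and every vertex has even degree in $C$, then $C=\partial Z$ for some $Z\subseteq\mathcal T$.*

*Proof.* (a) If $F\cap G$ lies in $T_j$ and in an earlier triangle, then it lies in an edge that $T_j$ shares with an earlier triangle. So from both $F$ and $G$ we can step back to the first triangle containing $F\cap G$.

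(b) We use induction on $m$, the case $m=1$ being clear. Of the edges that first appear in $T_m$, the set $C$ contains all or none: under (S1) there is at most one, and under (S2) they are the only two edges at the new vertex. Hence the induction hypothesis applies to $C$ or to its symmetric difference with $\partial\{T_m\}$. ∎

Now let $U$ be a set of vertices of $K$, and let $v$ be a vertex outside $U$. Call an edge *old* if it lies in a triangle of $K(U)$. Let $L$ be the graph formed by the edges $ab\subseteq U$ for which $vab$ is a triangle of $K$, together with their endpoints.

**Lemma 2.** *Let $K$ be a 2-dimensional complex whose induced subcomplexes on at most 7 vertices are shellable. If $U$ is a union of triangles and $L$ is nonempty, then $L$ has a spanning tree consisting of old edges.*

*Proof.* The graph $L$ is connected. Indeed, given edges $ab$ and $cd$ of $L$, Lemma 1(a) applied to $K(\{v,a,b,c,d\})$ joins $vab$ to $vcd$ by a gallery of triangles containing $v$. So it suffices to join the ends of each edge $xy$ of $L$ by a path of old edges of $L$.

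Choose triangles $F,G\subseteq U$ with $x\in F$ and $y\in G$. By Lemma 1(a), the edges of the triangles of $K(F\cup G)$ include a path $P$ from $x$ to $y$. The set $F\cup G\cup\{v\}$ has at most $3+3+1=7$ elements and contains the triangle $vxy$. By Lemma 1(b), there is a set $Z$ of triangles of $K(F\cup G\cup\{v\})$ with
$$\partial Z=P\cup\{vx,vy\}.$$

Consider the subgraph $H=\{ab : vab\in Z\}$ of $L$. The degree of $a$ in $H$ is the number of members of $Z$ containing $va$, so it is odd exactly when $a$ is $x$ or $y$. Every component of a graph has an even number of vertices of odd degree. Therefore $H$ contains a path from $x$ to $y$.

Finally, every edge $ab$ of $H$ is old. Either it belongs to $P$, or it is not in $\partial Z$ and so lies in a member of $Z$ other than $vab$. Such a member avoids $v$ and is therefore contained in $U$. ∎

**Theorem 3** (Wachs). *Let $K$ be a complex of dimension at most 2. If its induced subcomplexes on at most 7 vertices are shellable, then so is $K$.*

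*Proof.* The edges of $K$ form a connected graph, since two edges in different components would induce a nonshellable subcomplex on 4 vertices. By $(*)$ it remains to shell the triangles, and we may assume that there is at least one.

Choose $U$ maximal among the nonempty unions of triangles for which the triangles of $K(U)$ have a shelling. (A single triangle is such a set.) Suppose some triangle is not contained in $U$. By Lemma 1(a), applied on at most 6 vertices, a gallery leads to it from a triangle inside $U$. The first term not contained in $U$ has exactly one vertex $v$ outside $U$. For this $v$ the graph $L$ is nonempty, so by Lemma 2 it has a spanning tree of old edges.

List the edges of the tree so that each after the first meets an earlier one, and then list the other edges of $L$. Append the corresponding triangles $vab$, in this order, to a shelling of the triangles of $K(U)$. The first satisfies (S2), because $ab$ is old and $v$ is new. Each later triangle from the tree satisfies (S1), because $ab$ is old and one of $va,vb$ has appeared. The remaining triangles satisfy (S1) because the tree spans $L$, so that both $va$ and $vb$ have appeared.

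We have shelled the triangles of $K(U\cup\{v\})$. Since $U\cup\{v\}$ is again a union of triangles, this contradicts the choice of $U$. ∎

**Corollary 4** (Wachs). *A 2-dimensional obstruction has at most 7 vertices. If a 2-dimensional complex $K$ is not shellable, then $K(W)$ is not shellable for some set $W$ of vertices with $4\le |W|\le 7$.*

*Proof.* An obstruction of dimension 2 with 8 or more vertices would satisfy the hypothesis of Theorem 3 but not its conclusion. The second assertion follows from Theorem 3 because, by $(*)$, all complexes on at most 3 vertices are shellable. ∎

*Remark.* The bound is attained. The Möbius strip with triangles $123$, $234$, $345$, $456$, $567$, $671$, $712$ is an obstruction [W, Theorem 5]. With $U=\{1,\dots,6\}$ and $v=7$, the graph $L$ is the path $5,6,1,2$, whose middle edge is not old. For that edge the proof of Lemma 2 must take $F=456$ and $G=123$, and so it uses all seven vertices.

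*Remark.* Shelling the triangles through $v$ after the others goes back to Provan and Billera [PB]. Taking the old edges first, and using the vanishing of first homology on two triangles and a vertex, are ideas from [W]. They also appear in [HK1, Lemmas 2.14, 2.15 and 2.17]. Our passage from $Z$ to $H$ is an elementary substitute for the Mayer–Vietoris sequence used there.

The simplification comes from keeping $U$ a union of triangles and asking that the old edges *span* $L$. This can be checked one edge of $L$ at a time, by the same argument for every edge. For an arbitrary deleted vertex it is false, as one sees by deleting $2$ from the complex with facets $123$, $234$, $345$. Accordingly, after treating the case in which no triangle avoids $v$, the proof in [W] shows that the intersection of $L$ with the remaining triangles is nonempty, has no isolated point, and has no two edges in different components, each by its own argument. It then needs one more argument to show that a triangle over an edge that is not old is attached correctly. Lemma 2 replaces all of these. The separate treatment in [HK1, Lemmas 2.12 and 2.13] of complexes with no shared edge or with a disconnected link is likewise unnecessary.

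Lemma 2 also shows that one cannot get stuck while shelling such a complex. This result is due to Hachimori and Kashiwabara [HK2], and it generalizes the theorem of Björner and Eriksson [BE] on rank 3 matroids. They assume that all induced subcomplexes are shellable, which by Theorem 3 is equivalent to the hypothesis below.

**Proposition 5** (Hachimori and Kashiwabara). *Under the hypothesis of Theorem 3, every shelling of a nonempty set of triangles of $K$ can be continued to a shelling of all the triangles of $K$.*

*Proof.* Continue the shelling as far as possible, and call the listed triangles and their edges *used*. By (S1), a triangle with two used edges is used. Choose $U$ maximal among the nonempty unions of triangles for which every triangle of $K(U)$ is used, and suppose some triangle is not contained in $U$.

Then some used triangle is not contained in $U$. Otherwise the first triangle to leave $U$ along a gallery, as in the proof of Theorem 3, could be appended by (S2). Lemma 1(a), applied to the used triangles, now gives a used triangle $vab$ with $a,b\in U$ and $v\notin U$.

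If $vc$ is used and $cd$ is an old edge of $L$, then $vcd$ has two used edges, so $vd$ is used. Starting from $a$ and following the tree of Lemma 2, we find that $vc$ is used for every vertex $c$ of $L$. Hence every triangle of $K(U\cup\{v\})$ is used, contrary to the choice of $U$. ∎

Wachs asked whether each dimension has only finitely many obstructions. Woodroofe [Wo] determined the obstructions that are flag complexes, but as far as we know the general question is open in every dimension $d\ge 3$. The argument above depends on links being graphs, whose shellings can start with any spanning tree. It would be interesting to know what should take the place of that tree when $d=3$.
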